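# Travelling waves and martingale limits for supercritical super-Brownian motion: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kyprianou, Liu, Murillo-Salas and Ren proved existence, uniqueness, asymptotics and a probabilistic representation for the travelling waves of a super-Brownian motion with a general branching mechanism. We give a short proof of their theorem, using one planar differential system, one bounded martingale and one Gaussian estimate. With an explicit supersolution, the same argument gives their sharp $L\log L$ and $L(\log L)^2$ criteria for the additive and derivative martingales. It uses no exit measures, $\mathbb N$-measures, changes of measure or spines. It also removes their integral condition on the branching mechanism at infinity.

## 1. Results

Let $X$ be a one-dimensional super-Brownian motion with branching mechanism
$$\psi(u)=-\alpha u+\beta u^2+\int_{(0,\infty)}(e^{-ur}-1+ur)\,\nu(dr),$$
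where $\alpha>0$, $\beta\ge0$, $\int(r\wedge r^2)\,\nu(dr)<\infty$ and $\psi(\infty)=\infty$. These are our only standing assumptions. Under $\mathbb P$ the process starts from $\delta_0$. We write $\langle f,\mu\rangle=\int f\,d\mu$ and $\|\mu\|=\langle1,\mu\rangle$.

Let $a$ be the positive root of $\psi$ and let $\rho=\sqrt{2\alpha}$; these are $\lambda^*$ and $\underline\lambda$ in [KLMR]. Put
$$c_\lambda=\frac\alpha\lambda+\frac\lambda2,\qquad \mathcal E=\{\|X_t\|\to0\},\qquad m_j=\int_{[1,\infty)}r(\log r)^j\,\nu(dr).$$
The map $\lambda\mapsto c_\lambda$ is a bijection from $(0,\rho]$ to $[\rho,\infty)$, and $c_\rho=\rho$. A *wave of speed $c$* is a non-increasing $C^2$ solution of
$$\tfrac12\Phi''+c\Phi'=\psi(\Phi),\qquad \Phi(-\infty)=a,\quad\Phi(+\infty)=0.\tag{1}$$

The main theorem is the following [KLMR, Theorem 2.1].

**Theorem 1.** *There is no wave of speed $c\in[0,\rho)$. For each $\lambda\in(0,\rho]$:*

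1. *There is a wave $\Phi$ of speed $c_\lambda$, and it is unique up to translation.*
2. *$\Phi(x)=e^{-\lambda x}L(e^{-\lambda x})$, where $L:(0,\infty)\to(0,\infty)$ is slowly varying at $0$.*
3. *There is a finite random variable $\Delta\ge0$, with $\{\Delta=0\}=\mathcal E$ almost surely, such that*
$$\Phi(x)=-\log\mathbb E\exp(-e^{-\lambda x}\Delta),\qquad x\in\mathbb R.\tag{2}$$

We also prove the two companion results [KLMR, Theorems 2.4 and 2.6]. For $\lambda\in\mathbb R$, the additive and derivative martingales are
$$W_t(\lambda)=e^{-(\alpha+\lambda^2/2)t}\int e^{-\lambda x}X_t(dx),\qquad 
\partial W_t(\lambda)=e^{-(\alpha+\lambda^2/2)t}\int (x+\lambda t)e^{-\lambda x}X_t(dx).$$
The first is non-negative with mean one, so it has a finite almost sure limit $W_\infty(\lambda)$.

**Theorem 2.**

1. *If $|\lambda|<\rho$ and $m_1<\infty$, then $W_t(\lambda)$ converges in $L^1$ and $\{W_\infty(\lambda)=0\}=\mathcal E$ a.s. In all other cases $W_\infty(\lambda)=0$ a.s.*
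2. *If $|\lambda|>\rho$, then $\partial W_t(\lambda)\to0$ a.s.*
3. *$\partial W_t(\rho)$ converges a.s. to a finite limit $\partial W_\infty(\rho)\geq 0$. If $m_2<\infty$, then $\{\partial W_\infty(\rho)=0\}=\mathcal E$ a.s. If $m_2=\infty$, the limit is $0$ a.s. The same statements hold for $-\partial W_t(-\rho)$.*

The minus sign in the last sentence is omitted in [KLMR]. It is forced by the reflection $x\mapsto-x$.

**Theorem 3.** *Suppose that either $0<\lambda<\rho$ and $m_1<\infty$, or $\lambda=\rho$ and $m_2<\infty$. After a translation of $\Phi$, formula (2) holds with $\Delta=W_\infty(\lambda)$ in the first case and with $\Delta=\partial W_\infty(\rho)$ in the second. For this translate, as $s\downarrow0$, $L(s)\to1$ in the first case and $L(s)\sim-\log s$ in the second.*

### Previous work

In [KLMR], the non-existence statement, parts 2 and 3 of Theorem 2, and Theorem 3 are proved under Sheu's condition
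$$\int^\infty\Big(\int_a^\xi\psi(u)\,du\Big)^{-1/2}d\xi<\infty.\tag{S}$$
Their proof of Theorem 1 builds continuous-state branching processes from Dynkin's exit measures, identifies their extinction events, and applies Grey's Seneta–Heyde theorem. Non-existence uses the speed of the support, which in turn uses Theorem 2. Theorem 2 is proved with two spine decompositions, Dynkin–Kuznetsov $\mathbb N$-measures, and local times of a Bessel process.

I know of no other complete proof of these results for superprocesses. Later papers [HRS, RYZ, CH], the last from 2026, rely on [KLMR] and retain (S) when they use the limit of $\partial W$. For branching Brownian motion, the corresponding martingale results are in Kyprianou [K] and Yang–Ren [YR]. For branching random walks, Alsmeyer and Mallein [AM] give a simplified classification of waves. It uses stopping lines and takes the non-degeneracy of the martingale limits as an input.

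### What is new

We reverse the order of the argument. The wave is constructed first and is used to define $\Delta$. Each martingale limit in the range $0\le\lambda\le\rho$ is then read off by comparing its test function with the wave.

- Theorem 1 is proved in Section 3 alone, independently of Theorem 2 and of any information about the support.
- Both directions of both moment criteria follow from one identity: the relevant limit equals $\Delta/k$, where $k\in(0,\infty]$ is the tail constant of the wave.
- Condition (S) is removed throughout. For the derivative martingale this appears to be new. The tool is a supersolution made of two exponentials (Lemma 7). For example, $\psi(u)=u-2+2e^{-u}$ violates (S) and is now covered.

Several ingredients are classical, and I reprove them in the form needed. The phase-plane approach to existence and uniqueness is due to Kolmogorov, Petrovskii and Piskunov [KPP]. Tail estimates for KPP waves with rough nonlinearities, like those of Section 4, are studied in [U, BH]. Multiplicative martingales built from waves go back to McKean [M] and Neveu [N]. Deducing convergence of a derivative martingale from the tail of the wave is an idea of Lalley and Sellke [LS], for binary branching Brownian motion.

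## 2. Standard facts

Write $\psi(u)=u(g(u)-\alpha)$, where
$$g(u)=\beta u+\int_{(0,\infty)} r\int_0^1(1-e^{-urs})\,ds\,\nu(dr).$$
The function $g$ is continuous and concave on $[0,\infty)$. It is smooth on $(0,\infty)$ with $g'>0$, and $g(0)=0$, $g(a)=\alpha$.

**The process** (see [D], [Li]). $X$ is a Markov process of finite measures with weakly right-continuous paths. For bounded continuous $f\ge0$,
$$\mathbb E_\mu e^{-\langle f,X_t\rangle}=e^{-\langle u(\cdot,t),\mu\rangle},\qquad u_t=\tfrac12u_{xx}-\psi(u),\quad u(\cdot,0)=f.\tag{3}$$
Here $u$ is the unique non-negative solution that is bounded and continuous on each strip $\mathbb R\times[0,T]$. For Borel $f\ge0$ and a standard Brownian motion $B$,
$$\mathbb E_\mu\langle f,X_t\rangle=e^{\alpha t}\int \mathbf E f(x+B_t)\,\mu(dx).\tag{4}$$

Formula (4) gives the martingale property of $W$ and $\partial W$. The paths of $W(\lambda)$ are a.s. right-continuous, as holds for any increasing limit of non-negative right-continuous supermartingales [DM, VI.18]. Here these are $e^{-\alpha t}\int(n\wedge e^{-\lambda x-\lambda^2t/2})X_t(dx)$.

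We also recall that
$$\mathbb P(\mathcal E)=e^{-a}.\tag{5}$$
Indeed, $e^{-a\|X_t\|}$ is a martingale, so $\|X_t\|$ has a limit $M\in[0,\infty]$. Every positive solution of $u'=-\psi(u)$ tends to $a$, so $\mathbb Ee^{-\theta M}=e^{-a}$ for every $\theta>0$. Now let $\theta\to\infty$.

**Planar saddles** (the local unstable manifold theorem, [T, Chapter 9]). Suppose that the Jacobian of a smooth planar vector field at an equilibrium has one positive and one negative eigenvalue. Then exactly two non-constant orbits tend to the equilibrium in backward time. They leave it in the two opposite eigendirections of the positive eigenvalue.

## 3. Proof of Theorem 1

### 3.1. The wave

Every wave satisfies $0<\Phi<a$. Otherwise $\Phi'=0$ at a point where $\Phi\in\{0,a\}$, and $\Phi$ is constant because $\psi$ is Lipschitz on $[0,a]$. In terms of $q=-\Phi'/\Phi$, the differential equation in (1) is equivalent to
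$$\Phi'=-q\Phi,\qquad q'=q^2-2cq+2\alpha-2g(\Phi).\tag{6}$$

**Non-existence.** Let $0\le c<\rho$. Since $g(\Phi(x))\to0$, there is $\varepsilon>0$ such that $q'\ge(q-c)^2+\varepsilon^2$ for all large $x$. The bounded function $\arctan((q-c)/\varepsilon)$ then has derivative at least $\varepsilon$ on a half-line, which is impossible.

**Existence.** Let $c=c_\lambda$ with $0<\lambda\le\rho$, and put $\bar\lambda=2\alpha/\lambda\ge\lambda$. Then
$$q'=(\lambda-q)(\bar\lambda-q)-2g(\Phi).\tag{7}$$
At the equilibrium $(a,0)$, the Jacobian of (6) is
$$\begin{pmatrix}0&-a\\-2g'(a)&-2c\end{pmatrix}.$$
Its determinant is negative, and its positive eigenvalue $\gamma$ has eigenvector $(-a,\gamma)$. So exactly one orbit leaves $(a,0)$ with $\Phi<a$, and it enters the rectangle $(0,a)\times(0,\lambda)$.

This orbit stays in the rectangle for all $x$. It cannot reach $\Phi=0$ or $\Phi=a$, because $-\lambda\Phi<\Phi'<0$ inside. It cannot reach $q=0$, where $q'=2(\alpha-g(\Phi))>0$. Nor can it reach $q=\lambda$, where $q'=-2g(\Phi)<0$.

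For $x\ge0$, (6) gives $q'\ge\delta-2cq$ with $\delta=2(\alpha-g(\Phi(0)))>0$. Hence $\liminf_{x\to\infty} q\ge\delta/(2c)>0$, and so $\Phi(+\infty)=0$. Thus $\Phi$ is a wave.

**Uniqueness.** For any wave, $\frac12\Phi'+c\Phi$ is decreasing by (1). So $\Phi'$ has a limit at $-\infty$, which must be $0$ since $\Phi$ is bounded. Therefore $(\Phi,q)\to(a,0)$ at $-\infty$ with $\Phi<a$, and the wave traces the orbit just found. This proves part 1.

**Asymptotics.** Fix $\varepsilon>0$. By (7), for all large $x$ we have $q'\ge\varepsilon^2/2$ whenever $q\le\lambda-\varepsilon$. So $q$ eventually stays above $\lambda-\varepsilon$. Thus $0<q<\lambda$ and $q(+\infty)=\lambda$. Integrating $q=-(\log\Phi)'$ gives
$$\Phi(y+z)\ge e^{-\lambda z}\Phi(y)\quad(z\ge0),\qquad \lim_{y\to\infty}\frac{\Phi(y+z)}{\Phi(y)}=e^{-\lambda z}\quad(z\in\mathbb R).\tag{8}$$
The second statement says that $L(s)=s^{-1}\Phi(-\lambda^{-1}\log s)$ is slowly varying at $0$. This proves part 2.

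### 3.2. The random variable $\Delta$

Let $Y_t$ be the image of $X_t$ under $x\mapsto x+ct$. For any $z$ and $T$, the function $u(x,t)=\Phi(z+x+c(T-t))$ solves the equation in (3). By the Markov property,
$$\exp\big(-\langle\Phi(z+\cdot),Y_t\rangle\big)\ \text{ is a bounded martingale with mean }e^{-\Phi(z)}.\tag{9}$$
In particular, the limit
$$\Delta:=\lim_{t\to\infty}\langle\Phi,Y_t\rangle\in[0,\infty]$$
exists almost surely. By (8) and (9), for $z\ge0$,
$$e^{-\Phi(z)}\le\mathbb E\exp(-e^{-\lambda z}\Delta)\le\mathbb P(\Delta<\infty).$$
Letting $z\to\infty$ shows that $\Delta$ is a.s. finite.

The mass of $Y_t$ escapes to $+\infty$. Indeed, since $c\ge\rho$, formula (4) gives for every $K$
$$\mathbb E\,Y_t((-\infty,K])\le e^{\alpha t}\,\mathbf P(B_t+\rho t\le K)=\int_{-\infty}^K\frac{e^{\rho y-y^2/(2t)}}{\sqrt{2\pi t}}\,dy\le\frac{e^{\rho K}}{\rho\sqrt{2\pi t}}\longrightarrow0.\tag{10}$$

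**Lemma 4.** *Let $f$ be a Borel function with $f(y)/\Phi(y)\to\ell\in[0,\infty)$ as $y\to\infty$.*

*(a) If $f$ is bounded, then $\langle f,Y_t\rangle\to\ell\Delta$ in probability.*

*(b) If $\int_{(-\infty,K]}(1+|f|)\,dY_t\to0$ a.s. for each $K$, then $\langle f,Y_t\rangle\to\ell\Delta$ a.s.*

*Proof.* Given $\varepsilon>0$, choose $K$ such that $|f-\ell\Phi|\le\varepsilon\Phi$ on $(K,\infty)$. Then
$$|\langle f,Y_t\rangle-\ell\langle\Phi,Y_t\rangle|\le\varepsilon\langle\Phi,Y_t\rangle+\int_{(-\infty,K]}(|f|+\ell a)\,dY_t.$$
The last term tends to $0$, by (10) in case (a) and by hypothesis in case (b). The first tends to $\varepsilon\Delta$, and $\varepsilon$ is arbitrary. ∎

By (8) and Lemma 4(a), $\langle\Phi(z+\cdot),Y_t\rangle\to e^{-\lambda z}\Delta$ in probability. Bounded convergence in (9) now gives (2).

Letting $x\to-\infty$ in (2) gives $\mathbb P(\Delta=0)=e^{-a}$, which equals $\mathbb P(\mathcal E)$ by (5). Also $\langle\Phi,Y_t\rangle\le a\|X_t\|$, so $\mathcal E\subset\{\Delta=0\}$. The two events therefore agree almost surely. **This completes the proof of Theorem 1.** ∎

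## 4. The exact tail of the wave

The moment conditions enter only through the following computation.

**Lemma 5.** *Let $\varphi>0$ be continuous on $[0,\infty)$, with $-x^{-1}\log\varphi(x)\to\lambda\in(0,\infty)$. For $j=1,2$,*
$$\int_0^\infty x^{j-1}g(\varphi(x))\,dx<\infty\iff m_j<\infty.$$

*Proof.* For large $x$ we have $e^{-2\lambda x}\le\varphi(x)\le e^{-\lambda x/2}$. Since $g$ is increasing, rescaling $x$ reduces the claim to the case $\varphi(x)=e^{-x}$.

Write $\asymp$ for two-sided bounds with absolute constants. From $e^{-s}-1+s\asymp s(s\wedge1)$ we get
$$g(u)-\beta u\asymp\int r\,(ur\wedge1)\,\nu(dr).$$
The integral $\int_0^\infty x^{j-1}(re^{-x}\wedge1)\,dx$ equals $r$ for $r\le1$, and is $\asymp1+(\log r)^j$ for $r>1$. The claim follows from Tonelli's theorem and $\int(r\wedge r^2)\,\nu(dr)<\infty$. ∎

**Lemma 6.** *Let $\Phi$ be a wave of speed $c_\lambda$, $0<\lambda\le\rho$, and put $h(x)=e^{\lambda x}\Phi(x)$. As $x\to\infty$:*

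*(a) If $\lambda<\rho$, then $h(x)\to k\in(0,\infty]$, and $k<\infty$ if and only if $m_1<\infty$.*

*(b) If $\lambda=\rho$, then $h(x)/x\to k\in(0,\infty]$, and $k<\infty$ if and only if $m_2<\infty$.*

*Proof.* Lemma 5 applies to $\Phi$ because $q\to\lambda$. Put $p=h'/h=\lambda-q\in(0,\lambda)$. Then $h$ is increasing, and (7) reads
$$p'+p\,(p+\bar\lambda-\lambda)=2g(\Phi).$$

(a) The function $p$ is bounded, and $p+\bar\lambda-\lambda$ lies between the positive constants $\bar\lambda-\lambda$ and $\bar\lambda$. So $\log(k/h(0))=\int_0^\infty p$ is finite exactly when $\int_0^\infty g(\Phi)$ is finite. Apply Lemma 5.

(b) Now $\bar\lambda=\lambda$, so the equation becomes $h''=2g(\Phi)h$. Hence $h'$ is positive and increases to some $k\in(0,\infty]$, and $h(x)/x\to k$. For $x\ge0$, convexity gives
$$h'(0)\,x\le h(x)\le(C+x)\,h'(x),\qquad C=h(0)/h'(0).$$
Consequently
$$h''\ge2h'(0)\,x\,g(\Phi)\qquad\text{and}\qquad(\log h')'\le2(C+x)\,g(\Phi).$$
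Integrating, we see that $k<\infty$ exactly when $\int_0^\infty x\,g(\Phi(x))\,dx<\infty$. Apply Lemma 5. ∎

## 5. A supersolution

The next lemma controls the mass far to the left. It takes the place of condition (S) and of all information about the support.

**Lemma 7.** *For every $\kappa\ge2\rho$, almost surely $\sup_{t\ge0}e^{\alpha t}W_t(\kappa)<\infty$.*

*Proof.* For $\theta>0$ put
$$v=\theta e^{-\rho x-\rho^2t},\qquad w=\theta^{\kappa/\rho}e^{-\kappa x-\kappa^2t/2},\qquad F=a(v+w).$$
We claim that
$$F_t+\tfrac12F_{xx}=-\alpha av\le\psi(F).\tag{11}$$
The equality is a direct computation. The inequality is clear where $F\ge a$, since there $\psi(F)\ge0$. Where $F<a$ we have $v<1$, so $\kappa\geq 2\rho$ gives $w\le v^{\kappa/\rho}\le v^2$. There concavity also gives $g(F)\ge\alpha F/a$. Hence
$$\psi(F)\ge\alpha a\big((v+w)^2-v-w\big)\ge-\alpha av,$$
which proves (11).

Next we apply the usual maximum principle. Fix $T$ and $n$, and let $u$ solve (3) with initial value $n\wedge F(\cdot,T)$. On $\mathbb R\times[0,T]$, the function
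$$D(x,s)=e^{-\alpha s}\big(u(x,s)-F(x,T-s)\big)$$
is bounded above, and $D(\cdot,0)\le0$. By (11) and $\psi'\ge-\alpha$, we have $D_s\le\frac12D_{xx}$ wherever $D>0$. If $D-\varepsilon(x^2+2s)$ were positive somewhere for some $\varepsilon>0$, it would attain a positive maximum at a point with $s>0$. At that point $D_s\ge2\varepsilon$ and $\frac12D_{xx}\le\varepsilon$, a contradiction. So $D\le0$.

By (3) and the Markov property, on letting $n\to\infty$,
$$\mathbb E\big[e^{-\langle F(\cdot,T),X_T\rangle}\mid X_s,\ s\le t\big]\ge e^{-\langle F(\cdot,t),X_t\rangle},\qquad t\le T.$$
Therefore
$$N_t=1-e^{-\langle F(\cdot,t),X_t\rangle}=1-\exp\big(-a\theta W_t(\rho)-a\theta^{\kappa/\rho}e^{\alpha t}W_t(\kappa)\big)$$
is a non-negative supermartingale. The maximal inequality gives
$$\mathbb P\Big(\sup_te^{\alpha t}W_t(\kappa)=\infty\Big)\le\mathbb P\Big(\sup_tN_t>\tfrac12\Big)\le2N_0\le2a(\theta+\theta^{\kappa/\rho}).$$
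Let $\theta\downarrow0$. ∎

## 6. Proofs of Theorems 2 and 3

By reflection we may assume $\lambda\ge0$. For $0<\lambda\le\rho$ we take $\Phi$, $Y_t$, $\Delta$ from Section 3 and $k$ from Lemma 6, with the convention $1/\infty=0$. Inside brackets, $y$ denotes the integration variable.

### The case $0<\lambda<\rho$

Here $W_t(\lambda)=\langle e^{-\lambda y},Y_t\rangle$ and $e^{-\lambda y}/\Phi(y)\to1/k$. On $(-\infty,K]$ we have $1+e^{-\lambda y}\le C_Ke^{-\rho y}$. Since $c_\lambda>\rho$ and $W_t(\rho)$ has a finite limit,
$$\langle e^{-\rho y},Y_t\rangle=e^{-\rho(c_\lambda-\rho)t}\,W_t(\rho)\to0\quad\text{a.s.}$$
Lemma 4(b) therefore gives
$$W_\infty(\lambda)=\Delta/k.\tag{12}$$

If $m_1=\infty$, then $k=\infty$ and the limit is $0$. If $m_1<\infty$, then $k<\infty$ and the limit vanishes exactly on $\mathcal E$. Moreover, by (2),
$$\mathbb E\Delta=\lim_{\theta\downarrow0}\frac{-\log\mathbb Ee^{-\theta\Delta}}{\theta}=\lim_{x\to\infty}e^{\lambda x}\Phi(x)=k.$$
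So in this case $\mathbb EW_\infty(\lambda)=1$, and Scheffé's lemma gives convergence in $L^1$.

### The case $\lambda=0$

Let $\varphi$ solve $\varphi'=\psi(\varphi)$ with $\varphi(0)=a/2$. It decreases from $a$ to $0$, and $-\varphi'/\varphi=\alpha-g(\varphi)$ lies in $(0,\alpha)$ and tends to $\alpha$. Put $Y_t=\|X_t\|\,\delta_t$.

The function $u(x,t)=\varphi(z+T-t)$ solves the equation in (3), and $Y_t((-\infty,K])=0$ for $t>K$. So the argument of Section 3.2 applies with $(\varphi,\alpha)$ in place of $(\Phi,\lambda)$. It yields a finite limit $\Delta=\lim\varphi(t)\|X_t\|$, which vanishes exactly on $\mathcal E$ and satisfies the corresponding form of (2).

The function $h(t)=e^{\alpha t}\varphi(t)$ satisfies $(\log h)'=g(\varphi)$. By Lemma 5, it increases to a limit $k$ that is finite exactly when $m_1<\infty$. Since $W_t(0)=\varphi(t)\|X_t\|/h(t)$, identity (12) holds again, and we conclude as in the previous case.

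### The case $\lambda=\rho$

Here $W_t(\rho)=\langle e^{-\rho y},Y_t\rangle$ and $\partial W_t(\rho)=\langle ye^{-\rho y},Y_t\rangle$. By Lemma 7,
$$S:=\sup_t\,\langle e^{-2\rho y},Y_t\rangle=\sup_t\,e^{\alpha t}W_t(2\rho)<\infty\quad\text{a.s.}$$
The Cauchy–Schwarz inequality gives
$$W_t(\rho)\le\sqrt{S\,Y_t((-\infty,0])}+\langle e^{-\rho y}\mathbf 1_{\{y>0\}},Y_t\rangle.$$
The first term tends to $0$ in probability by (10). So does the second, by Lemma 4(a), because $e^{-\rho y}/\Phi(y)\to0$ by Lemma 6(b). Hence $W_\infty(\rho)=0$ a.s.

On $(-\infty,K]$ we have $1+|y|e^{-\rho y}\le C_Ke^{-3\rho y/2}$. By Cauchy–Schwarz again,
$$\langle e^{-3\rho y/2},Y_t\rangle\le\sqrt{S\,W_t(\rho)}\to0\quad\text{a.s.}$$
Since $ye^{-\rho y}/\Phi(y)\to1/k$, Lemma 4(b) gives
$$\partial W_t(\rho)\to\Delta/k\quad\text{a.s.}\tag{13}$$
By Lemma 6(b), $k<\infty$ exactly when $m_2<\infty$. This proves part 3 of Theorem 2.

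### The case $\lambda>\rho$

Keep $Y_t$ and $S$ from the case $\lambda=\rho$. For every $\delta>0$, almost surely,
$$W_t(\rho+\delta)=O\big(e^{-(\delta\wedge\rho)^2t/2}\big).\tag{14}$$
For $\delta\ge\rho$ this is Lemma 7. For $\delta<\rho$, the bound $e^{-(\rho+\delta)y}\le e^{-\rho y}+e^{-2\rho y}$ gives
$$W_t(\rho+\delta)=e^{-\delta^2t/2}\langle e^{-(\rho+\delta)y},Y_t\rangle\le e^{-\delta^2t/2}\,(W_t(\rho)+S).$$
This proves (14). In particular $W_\infty(\lambda)=0$.

Now put $\varepsilon=\frac13\min(\lambda-\rho,\rho)$. Apply $|z|\le(e^{\varepsilon z}+e^{-\varepsilon z})/\varepsilon$ with $z=x+\lambda t$, and then (14):
$$|\partial W_t(\lambda)|\le\varepsilon^{-1}e^{\varepsilon^2t/2}\big(W_t(\lambda-\varepsilon)+W_t(\lambda+\varepsilon)\big)=O\big(e^{-3\varepsilon^2t/2}\big)\quad\text{a.s.}$$
This completes the proof of Theorem 2. ∎

### Proof of Theorem 3

In both cases $k<\infty$. Replace $\Phi$ by $\Phi(\cdot+\lambda^{-1}\log k)$. This replaces $\Delta$ in (2) by $\Delta/k$, which is $W_\infty(\lambda)$ by (12) in the first case and $\partial W_\infty(\rho)$ by (13) in the second. By Lemma 6, the translated wave is asymptotic to $e^{-\lambda x}$ in the first case and to $xe^{-\rho x}$ in the second. These are the stated asymptotics of $L$. ∎
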